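\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hw}{\mathcal{H}_{\omega}}

\begin{document}

\title{Integrability of $p$-adic Hamiltonian systems near an equilibrium
with application to the three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the frequency vectors $\omega\in\Cp^n$, $n\geq 2$, for which
every analytic Hamiltonian with quadratic part $\sum\omega_ix_iy_i$ is
Liouville integrable near the origin. They are precisely the vectors whose
entries are linearly independent over $\Qp$, and they form an open and dense
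set. For these vectors the Birkhoff normalization converges on an explicit
polydisc, whose radius is optimal up to an absolute constant. We also obtain a
$p$-adic KAM theorem in which the perturbed system is integrable on the whole
domain.

For each of the remaining vectors we write down a quartic Hamiltonian with no
second analytic integral. If such a vector is non-resonant, then almost every
quartic perturbation of any given Hamiltonian is non-integrable and has a
divergent Birkhoff normal form. As an application, the planar circular
restricted three-body problem with equal primaries is integrable over $\Cp$
near its equilateral equilibria, for a set of primes of density $3/4$.
\end{abstract}

\vspace{1.5ex}\noindent {\bf Mathematics Subject Classification (2020):}
37P20, 37J30, 37J35, 37J40, 32P05

\vspace{1.5ex}\noindent {\bf Key words:} Hamiltonian system, integrability,
Birkhoff normal form, small divisors, KAM theory, $p$-adic numbers

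\section{Introduction}

This paper concerns the local integrability problem for Hamiltonian systems
over $\Cp$, the field of complex $p$-adic numbers. Consider an equilibrium at
which the linearized vector field is diagonalizable. In suitable linear
symplectic coordinates, the Hamiltonian is a convergent power series
\begin{equation}\label{hamiltonian}
H(x,y)=\sum_{i=1}^n\omega_ix_iy_i+\sum_{\alpha,\beta}c_{\alpha\beta}x^{\alpha}y^{\beta},
\end{equation}
where the monomials in the second sum have degree at least three. We denote the
set of all such series by $\Hw$. The numbers $\omega_i$ are the
\emph{frequencies}, and the products $I_i=x_iy_i$ are the \emph{actions}. An
\emph{integral} of $H$ is a series $F$ with $\{H,F\}=0$, where
\[
\{f,g\}=\sum_{i=1}^n\left(\frac{\partial f}{\partial y_i}\frac{\partial g}{\partial x_i}
-\frac{\partial f}{\partial x_i}\frac{\partial g}{\partial y_i}\right).
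\]
We call $H$ \emph{integrable} if it has pairwise commuting convergent integrals
$F_1,\dots,F_n$ such that $dF_1\wedge\dots\wedge dF_n$ is not identically zero.

A \emph{normalization} of $H$ is a symplectic change of variables, tangent to
the identity, which turns $H$ into a function of the actions. If a
normalization converges, then $H$ is integrable. The vector $\omega$ is
\emph{non-resonant} if its entries are linearly independent over $\mathbb{Q}$.
In that case a formal normalization exists \cite{Birkhoff}, and the resulting
series $B_H(I)$ is the \emph{Birkhoff normal form} of $H$.

Over the real and complex numbers the convergence problem goes back to
Poincar\'e \cite{Poincare}. Siegel \cite{Siegel} showed that the normalization
at an elliptic equilibrium diverges in general. By theorems of Ito \cite{Ito}
and Zung \cite{Zung}, integrable systems can be brought to normal form by a
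convergent transformation. Eliasson asked whether the normal form itself can
diverge. P\'erez-Marco \cite{PerezMarco} proved that, for given $\omega$, it
either always converges or generically diverges, and divergence theorems were
obtained by Gong \cite{Gong}, Krikorian \cite{Krikorian}, and Fayad
\cite{Fayad}. In the other direction, Moser \cite{Moser} proved convergence
when $n=2$ and $\omega_1/\omega_2$ is not real; see also Giorgilli
\cite{Giorgilli}. This is the Archimedean counterpart of our convergence
theorem. It stops at $n=2$ because any three complex numbers are linearly
dependent over $\mathbb{R}$.

The non-Archimedean theory of small divisors begins with the linearization
theorem of Herman and Yoccoz \cite{HermanYoccoz}. That theorem does not apply
to (\ref{hamiltonian}), since the eigenvalues $\pm\omega_i$ of a Hamiltonian
vector field are always in resonance. Vieugu\'e \cite{Vieugue} proved a
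$p$-adic version of P\'erez-Marco's dichotomy for the linearization problem,
and Jenkins and Spallone \cite{JenkinsSpallone} treated certain resonant maps
in two variables. A $p$-adic theory of integrable systems was proposed by
Pelayo, Voevodsky, and Warren \cite{PVW}, and has been developed by Crespo and
Pelayo \cite{CP1,CP2}. The $p$-adic result closest to ours is due to Terskii
\cite{Terskii}. Answering a question in \cite{CP1}, he proved that $n$
commuting Hamiltonians, whose quadratic parts span a Cartan subalgebra, have a
convergent simultaneous normalization. There the integrals are given. To our
knowledge, it has remained open when a $p$-adic Hamiltonian possesses such
integrals, and whether its normal form can diverge.

We answer these questions in three steps. First, we show that every $H\in\Hw$
has a convergent normalization if the frequencies are linearly independent over
$\Qp$. The same argument gives a KAM theorem. Second, we show by an explicit
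quartic example that no other frequency vector has this property. Third, we use
the example to prove the $p$-adic form of Siegel's divergence theorem, and to
settle the $p$-adic form of Eliasson's question for every non-resonant vector.
No Diophantine or Liouville hypothesis is needed for divergence.

\section{Summary of results}

For $\kappa\in\Cp^n$ we write $|\kappa|=\max_i|\kappa_i|$, where $|\cdot|$ is
the $p$-adic absolute value. For $k\in\Z^n$ we write $\ell(k)$ for the sum of
the ordinary absolute values of the entries. All our results are expressed in
terms of the number
\begin{equation}\label{definition gamma}
\gamma(\omega)=\min\{|\kappa\cdot\omega| : \kappa\in\Zp^n,\ |\kappa|=1\}.
\end{equation}
The minimum exists by compactness. It is positive if and only if the
frequencies are linearly independent over $\Qp$.

\begin{thmA}[Criterion for integrability]\label{thm criterion}
Let $n\geq 2$ and $\omega\in\Cp^n$. The following conditions are equivalent.
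\begin{enumerate}[1.]
\item The numbers $\omega_1,\dots,\omega_n$ are linearly independent over $\Qp$.
\item Every $H\in\Hw$ has a convergent normalization.
\item Every $H\in\Hw$ is integrable.
\item Every $H\in\Hw$ has a convergent integral $F$ with $dF\wedge dH\neq 0$.
\end{enumerate}
If $\omega$ is non-resonant, they are also equivalent to the convergence of
$B_H$ for every $H\in\Hw$.
\end{thmA}

The vectors in the first condition form the cone over Drinfeld's upper half
space \cite{Drinfeld}. This set is open by Lemma \ref{lemma frequencies}, and
it is dense because $\Cp$ has infinite dimension over $\Qp$. Thus
integrability is the typical behavior at a $p$-adic equilibrium, in any number
of degrees of freedom. On the other hand, the condition fails whenever
$\omega\in\Qp^n$.

Theorem \ref{thm criterion} is an immediate consequence of Theorems
\ref{thm polydisc}, \ref{thm quartic}, and \ref{thm generic} below. By the
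polydisc of radius $r$ we mean the closed polydisc $|x|,|y|\leq r$.

\begin{thmA}[Estimate of the polydisc of normalization]\label{thm polydisc}
Let $H$ be of the form (\ref{hamiltonian}) with $\gamma=\gamma(\omega)>0$, and
put
\[
a=\sup_{\alpha,\beta}\left(|c_{\alpha\beta}|/\gamma\right)^{1/(\ell(\alpha)+\ell(\beta)-2)}.
\]
If $r>0$ and $ar\leq 1/66$, then $H$ is normalized by an analytic symplectic
automorphism of the polydisc of radius $r$.
\end{thmA}

The proof also applies in action-angle variables. Let $U\subset\Cp^n$ be an
affinoid domain, with the supremum norm on its analytic functions. Choose
$\delta>0$ such that $\|\partial g/\partial I_i\|\leq\|g\|/\delta$ for all $i$
and all analytic $g$ on $U$. Let $\mathbb{T}^n$ be the torus
$|z_1|=\dots=|z_n|=1$, and give $U\times\mathbb{T}^n$ the symplectic form
$\sum dI_i\wedge dz_i/z_i$.

\begin{thmA}[A $p$-adic KAM theorem]\label{thm kam}
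Let $h$ be analytic on $U$, with $\gamma(\nabla h(I))\geq\gamma>0$ for all
$I\in U$. Let $0<s\leq 1$, and suppose that
\[
f=\sum_{k\in\Z^n}g_k(I)z^k,\qquad \|g_k\|\leq\frac{s\gamma\delta}{8}\,e^{-s\ell(k)}.
\]
Then there is an analytic symplectic automorphism $\phi$ of
$U\times\mathbb{T}^n$ such that $(h+f)\circ\phi$ depends only on $I$.
\end{thmA}

For instance, if $h=\frac12\sum I_i^2$ and $\gamma=p^{-N}$, $N\geq 0$, one may
take $U=\{I:|I|\leq 1,\ \gamma(I)\geq\gamma\}$ and $\delta=\gamma$. In the real
case integrability persists on a Cantor set of tori \cite{Poschel}. Here it
persists on all of $U$, and no twist condition is required.

We turn to the negative results. Number the coordinates so that the minimum in
(\ref{definition gamma}) is attained at a vector $\kappa$ with $\kappa_n=1$, and
define
\begin{equation}\label{quartic}
H_{\omega}=\sum_{i=1}^n\left(\omega_ix_iy_i+\tfrac12x_i^2y_i^2\right)+x_ny_n\sum_{i=1}^nx_i^2 .
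\end{equation}

\begin{thmA}[A quartic Hamiltonian with no second integral]\label{thm quartic}
Let $n\geq 2$ and $\omega\in\Cp^n$. Let $r>0$ satisfy
$r^2\geq\gamma(\omega)$. Then every integral of $H_{\omega}$ which converges on
the polydisc of radius $r$ is a power series in $H_{\omega}$. In particular, if
$\gamma(\omega)=0$, this holds for every convergent integral.
\end{thmA}

Resonant vectors are allowed in this theorem. If $\gamma(\omega)>0$ and $p$ is
odd, then $H_{\omega}$ has $a=\gamma(\omega)^{-1/2}$. Hence the constant $1/66$
in Theorem \ref{thm polydisc} cannot be replaced by $1$.

\begin{thmA}[Generic divergence]\label{thm generic}
Let $\omega$ be non-resonant with $\gamma(\omega)=0$, and let $H\in\Hw$. For
Haar almost every quartic form $Q\in\Qp[x,y]$, the Birkhoff normal form of
$H+Q$ diverges and $H+Q$ is not integrable.
\end{thmA}

When the frequencies are algebraic numbers, we may let $p$ vary. Integrability
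is then guaranteed by a condition on the Frobenius element, see Proposition
\ref{proposition frobenius}. We single out a classical example.

\begin{thmA}[The restricted three-body problem]\label{thm three body}
Let $\mu\in\Qp\setminus\{0,1\}$, and suppose that $3\mu(1-\mu)$ and
$1-27\mu(1-\mu)$ are not both squares in $\Qp$. Then the planar circular
restricted three-body problem with mass parameter $\mu$ is integrable over
$\Cp$ near each equilateral equilibrium. For $\mu=1/2$ this applies to a set of
primes of density $3/4$.
\end{thmA}

Two matters are not settled here. We do not treat non-diagonalizable linear
parts. Moreover, for $n\geq 3$, Theorem \ref{thm generic} excludes $n$
independent integrals but not a single additional one.

\section{Preliminaries}

We use standard facts about Gauss norms and affinoid algebras, for which we
refer to \cite{BGR}. The symbol $O(N)$ stands for a series in $(x,y)$ with no
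terms of degree less than $N$.

\subsection{Power series and weights}\label{section weights}

The \emph{weight} of $x^{\alpha}y^{\beta}$ is $\alpha-\beta\in\Z^n$. We denote
the part of $f$ of weight $k$ by $f_k$, and we write $[f]=f_0$. The series of
weight zero are the series in the actions. Weights add under products and
brackets, and for $h$ of weight zero
\begin{equation}\label{bracket weight}
\{h,f_k\}=(k\cdot\nabla h)f_k,
\end{equation}
the gradient being taken with respect to $I$.

Let $\A(r)$ be the algebra of series converging on the polydisc of radius $r$,
with the Gauss norm
\[
\Big\|\sum f_{\alpha\beta}x^{\alpha}y^{\beta}\Big\|_r=\max|f_{\alpha\beta}|\,r^{\ell(\alpha)+\ell(\beta)}.
\]
This norm is multiplicative. With $\delta=r^2$ it satisfies
\begin{equation}\label{axioms}
\|f\|=\max_k\|f_k\|,\qquad
\|\{f,g\}\|\leq\delta^{-1}\|f\|\,\|g\|,\qquad
\|\partial [f]/\partial I_i\|\leq\delta^{-1}\|f\|.
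\end{equation}

The analytic functions on $U\times\mathbb{T}^n$ are the series
$\sum g_k(I)z^k$ with $\|g_k\|\to 0$. We give $g_k(I)z^k$ weight $k$ and norm
$\|g_k\|$. The bracket is determined by $\{I_i,z_i\}=z_i$, the other pairs of
coordinates commuting. Then (\ref{bracket weight}) and (\ref{axioms}) hold
again, with the number $\delta$ of Theorem \ref{thm kam}. We let $\A$ denote
either of these two Banach algebras.

For $s>0$ put
\[
\|f\|_{(s)}=\sup_k\|f_k\|\,e^{s\ell(k)}.
\]
Since $\ell$ is subadditive, the elements of $\A$ with $\|f\|_{(s)}<\infty$
form a Banach algebra in which the bracket inequality of (\ref{axioms}) still
holds.

\subsection{Lie series}

We write $L_W$ for the derivation $\{W,\cdot\}$.

\begin{lemma}\label{lemma lie}
In any of the Banach algebras above, let $\|W\|\leq\theta\delta$ with
$\theta<1/2$. Then $\exp L_W$ converges to an isometric automorphism which
preserves the bracket, and $\|\exp L_W-\mathrm{id}\|\leq\theta$.
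\end{lemma}

\begin{proof}
For $m\geq 1$, Legendre's formula gives
\begin{equation}\label{factorial}
|m!|^{-1}\leq p^{(m-1)/(p-1)}\leq 2^{m-1}.
\end{equation}
Hence $\|L_W^m/m!\|\leq\theta(2\theta)^{m-1}$. The exponential preserves
products and brackets because $L_W$ is a derivation of both, and its inverse is
$\exp L_{-W}$.
\end{proof}

An isometric automorphism of $\A$ which preserves the bracket is composition
with an analytic symplectic automorphism of the underlying domain. We shall
describe all changes of variables by their action on functions.

\subsection{The formal normal form}

We need Birkhoff's theorem with coefficients in a ring.

\begin{lemma}\label{lemma formal}
Let $\omega$ be non-resonant, let $\Lambda$ be a commutative $\Cp$-algebra, and
let $H=\omega\cdot I+O(3)\in\Lambda[[x,y]]$.
\begin{enumerate}[1.]
\item There is a formal normalization
$\Psi=\cdots\exp L_{W_4}\exp L_{W_3}$, with $W_d$ homogeneous of degree $d$.
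\item The series $B_H=\Psi H$ is the same for all normalizations, and its
formal integrals are the series of weight zero.
\item The coefficient of $I^l$ in $B_H$ is a universal polynomial over $\Cp$ in
the $c_{\alpha\beta}$. It is homogeneous of degree $2\ell(l)-2$ if
$c_{\alpha\beta}$ is given degree $\ell(\alpha)+\ell(\beta)-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\exp L_{W_d}H=H+\{W_d,\omega\cdot I\}+O(d+1)$. By
(\ref{bracket weight}), the terms of degree $d$ and weight $k\neq 0$ are
removed by dividing them by $k\cdot\omega$. This construction proves the first
and third statements.

Any formal symplectic automorphism tangent to the identity is a product as in
the first statement, since its lowest non-linear terms form a Hamiltonian
vector field. Suppose that such a product takes one normal form to another. If
$W_3,\dots,W_{d-1}$ have weight zero, the corresponding factors fix the normal
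form, and the formula above shows that $W_d$ has weight zero too. Hence the two
normal forms are equal. Finally, $k\cdot\nabla B_H$ is a unit for $k\neq 0$, so
the assertion about integrals follows from (\ref{bracket weight}).
\end{proof}

\subsection{Arithmetic of the frequencies}

\begin{lemma}\label{lemma frequencies}
For non-zero $k\in\Z^n$ we have
\[
|k\cdot\omega|\geq\gamma(\omega)|k|\qquad\text{and}\qquad |k|\geq 1/\ell(k).
\]
If $|\omega'-\omega|<\gamma(\omega)$, then $|k\cdot\omega'|=|k\cdot\omega|$ for
all $k\in\Zp^n$, and hence $\gamma(\omega')=\gamma(\omega)$.
\end{lemma}

\begin{proof}
The first inequality follows on dividing $k$ by a power of $p$, and it holds
for all $k\in\Zp^n$. The second holds because a non-zero integer divisible by
$p^j$ has ordinary absolute value at least $p^j$. Finally, for $k\neq 0$ we
have $|k\cdot(\omega'-\omega)|<\gamma(\omega)|k|\leq|k\cdot\omega|$.
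\end{proof}

Thus the divisors $k\cdot\omega$ do become small. However, if
$\gamma(\omega)>0$, then none of their absolute values changes when the
frequencies are perturbed slightly.

\section{Estimates of the domain of normalization}

We use the quadratic iteration of Kolmogorov and Arnold \cite{Arnold}. Terskii
\cite{Terskii} uses an iteration of this kind to absorb the $p$-adic loss
caused by integer divisors. The additional point here is that the lower bound
for the divisors survives every step, so that no part of the action domain has
to be removed.

\subsection{The iteration}

Fix $\gamma>0$. We call an element $h\in\A$ of weight zero \emph{admissible}
if, for every non-zero $k\in\Z^n$, the element $k\cdot\nabla h$ has an inverse
of weight zero with
\begin{equation}\label{admissible}
\|(k\cdot\nabla h)^{-1}\|\leq(\gamma|k|)^{-1}.
\end{equation}

\begin{lemma}\label{lemma stable}
If $h$ is admissible, and $g$ has weight zero with $\|g\|<\gamma\delta$, then
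$h+g$ is admissible.
\end{lemma}

\begin{proof}
By (\ref{axioms}), $\|k\cdot\nabla g\|\leq|k|\,\|g\|/\delta<\gamma|k|$. Hence
$k\cdot\nabla(h+g)=(k\cdot\nabla h)(1+v)$ with $\|v\|<1$, and $1+v$ has an
inverse of norm one.
\end{proof}

\begin{proposition}\label{proposition iteration}
Let $h$ be admissible, let $0<s\leq 1$, and let
$\|f\|_{(s)}\leq s\gamma\delta/8$. Then there is an isometric automorphism
$\Psi$ of $\A$, preserving the bracket, such that $\Psi(h+f)$ has weight zero.
\end{proposition}

\begin{proof}
Put $s_j=2^{-j}s$. Starting from $h^{(0)}=h$ and $R^{(0)}=f$, we construct
admissible elements $h^{(j)}$ and remainders $R^{(j)}$ with
\begin{equation}\label{induction}
\|R^{(j)}\|_{(s_j)}\leq 4^{-j}s\gamma\delta/8 .
\end{equation}
Suppose that this is done for some $j$. Write $R=R^{(j)}$, and define
\[
W^{(j)}=\sum_{k\neq 0}\frac{R_k}{k\cdot\nabla h^{(j)}},\qquad L_j=L_{W^{(j)}}.
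\]
We have $s_j-s_{j+1}=s_{j+1}$, and $te^{-s_{j+1}t}\leq 1/(es_{j+1})\leq 2^j/s$
for $t\geq 0$. By (\ref{admissible}) and Lemma \ref{lemma frequencies},
\[
\|W^{(j)}\|_{(s_{j+1})}\leq\frac{2^j}{s\gamma}\|R\|_{(s_j)}\leq\theta_j\delta,
\qquad\theta_j=2^{-j-3}.
\]
Therefore Lemma \ref{lemma lie} applies. By (\ref{bracket weight}),
$L_jh^{(j)}=[R]-R$. Consequently,
\[
\exp L_j\,(h^{(j)}+R)=h^{(j+1)}+R^{(j+1)},
\]
where $h^{(j+1)}=h^{(j)}+[R]$ and
\[
R^{(j+1)}=\sum_{m\geq 2}\frac{L_j^{m-1}([R]-R)}{m!}+\sum_{m\geq 1}\frac{L_j^mR}{m!}.
\]
The element $h^{(j+1)}$ is admissible by Lemma \ref{lemma stable}. In view of
(\ref{factorial}),
\[
\|R^{(j+1)}\|_{(s_{j+1})}\leq 2\theta_j\|R\|_{(s_j)}\leq\tfrac14\|R\|_{(s_j)},
\]
which is (\ref{induction}) for $j+1$.

On $\A$ we have $\|\exp L_j-\mathrm{id}\|\leq\theta_j$. Hence the products
$\exp L_j\cdots\exp L_0$ converge in operator norm to a homomorphism $\Psi$
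with $\|\Psi-\mathrm{id}\|\leq 1/8$. It is an isometric automorphism, it
preserves the bracket, and $\Psi(h+f)=\lim h^{(j)}$.
\end{proof}

\subsection{Equilibria and tori}

\begin{proof}[Proof of Theorem \ref{thm polydisc}]
Take $\A=\A(r)$, $\delta=r^2$, $s=1/3$, $h=\omega\cdot I$, and $f=H-h$. By
Lemma \ref{lemma frequencies}, $h$ is admissible. A monomial of degree $d$ and
weight $k$ has $\ell(k)\leq d$. Therefore
\[
\|f\|_{(s)}\leq\sup_{d\geq 3}\gamma a^{d-2}r^de^{d/3}=e\,ar\,\gamma r^2\leq\gamma r^2/24,
\]
since $24e<66$. Thus Proposition \ref{proposition iteration} applies. All the
series $R^{(j)}$ and $W^{(j)}$ are $O(3)$, so $\Psi$ is tangent to the
identity. The series $\Psi^{-1}I_1,\dots,\Psi^{-1}I_n$ are independent
commuting integrals of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm kam}]
By Lemma \ref{lemma frequencies}, $|k\cdot\nabla h|\geq\gamma|k|$ at each point
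of $U$. An analytic function without zeros on an affinoid is invertible, so $h$
is admissible. Now apply Proposition \ref{proposition iteration}.
\end{proof}

\section{The quartic case}

Throughout this section $n\geq 2$, and we put
\[
u_i=\omega_i+I_i,\qquad w_i=x_i^2,\qquad h=\sum_{i=1}^n\left(\omega_iI_i+\tfrac12I_i^2\right).
\]
Thus $\nabla h=u$ and $H_{\omega}=h+I_n\sum w_i$.

The strategy is that of Poincar\'e \cite{Poincare}: each resonance imposes a
condition on an integral. Perturbations with only non-negative weights are
familiar from the semi-standard map \cite{GreenePercival}. The use of
resonances which are of first order in one harmonic and of high order in the
others goes back to Kozlov and Treshchev \cite{KozlovTreshchev}. Over $\Qp$
these resonances suffice, because the positive integers are dense in $\Zp$.

\subsection{The obstruction at one resonance}

Let $k=(m,1)$, where $m=(m_1,\dots,m_{n-1})$ is a vector of positive integers.
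The corresponding resonant hyperplane is
\[
\Pi_k=\{J\in\Cp^n: k\cdot(\omega+J)=0\}.
\]
For $J\in\Cp^n$ we consider the ring $\Cp[[I-J,w]]$, with the bracket
\[
\{f,g\}=2\sum_{i=1}^nw_i\left(\frac{\partial f}{\partial I_i}\frac{\partial g}{\partial w_i}
-\frac{\partial f}{\partial w_i}\frac{\partial g}{\partial I_i}\right).
\]
This is the original bracket in the variables $(I,w)$. Let $\mathfrak{a}_k$ be
the ideal generated by $w_1^{k_1+1},\dots,w_n^{k_n+1}$.

\begin{lemma}\label{lemma obstruction}
There is a non-empty Zariski open set $\Pi_k^{\circ}\subset\Pi_k$ with the
following property. If $J\in\Pi_k^{\circ}$, and $F\in\Cp[[I-J,w]]$ satisfies
$\{H_{\omega},F\}\in\mathfrak{a}_k$, then $\Phi=F|_{w=0}$ satisfies
\[
k\cdot\nabla\Phi(J)=0 .
\]
\end{lemma}

\begin{proof}
Let $J\in\Pi_k$ and $\nu=\omega+J$. We assume that $J_n\neq 0$, and that
$\nu_i\neq 0$ for $i<n$. In this proof the index $i$ runs from $1$ to $n-1$.
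Put $S=\sum_iw_i$ and $D=\{h+I_nS,\cdot\}$. Then
\[
DI_i=-2I_nw_i,\quad Dw_i=2u_iw_i,\quad DI_n=0,\quad Dw_n=2(u_n+S)w_n.
\]
Write $F=F^0+Gw_n$ modulo $w_n^2$, with $F^0$ and $G$ independent of $w_n$.
Modulo the ideal generated by the $w_i^{m_i+1}$, the hypothesis says that
\begin{equation}\label{two equations}
DF^0\equiv 0,\qquad DG+2(u_n+S)G\equiv 2I_n\,\partial F^0/\partial I_n .
\end{equation}

We begin with the first congruence. Since $D(u_i^2+2I_nw_i)=0$, the series
\[
\hat I_i=u_i\left(1+2I_nw_i/u_i^2\right)^{1/2}-\omega_i,\qquad \hat I_n=I_n,
\]
are annihilated by $D$, and they reduce to the actions at $w=0$. Write
\[
F^0-\Phi(\hat I)=\sum_{l\neq 0}f_l(I)w^l .
\]
Suppose that $f_l\neq 0$ for some $l\leq m$, in the componentwise order, and
take $l$ minimal. Then the coefficient of $w^l$ in $DF^0$ is
$2f_l\sum_il_iu_i\neq 0$, contrary to (\ref{two equations}). Hence
$F^0\equiv\Phi(\hat I)$. Denoting the partial derivatives of $\Phi$ by
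subscripts, we obtain
\begin{equation}\label{derivative}
\frac{\partial F^0}{\partial I_n}\equiv\Phi_n(\hat I)+\sum_i\Phi_i(\hat I)\frac{w_i}{\omega_i+\hat I_i}.
\end{equation}

Next we restrict the second congruence to the level set $\hat I=J$. Let
$\sigma$ be the substitution, with values in $\Cp[[t_1,\dots,t_{n-1}]]$, given
by
\[
I_n\mapsto J_n,\qquad u_i\mapsto\nu_i\frac{1-t_i}{1+t_i},\qquad
w_i\mapsto\frac{2\nu_i^2}{J_n}\frac{t_i}{(1+t_i)^2}.
\]
We have $\sigma(u_i^2+2I_nw_i)=\nu_i^2$, so that $\sigma(\hat I)=J$. Checking on
$u_i$ and $w_i$, we find that $\sigma D=2\Theta\sigma$, where
$\Theta=\sum_i\nu_it_i\,\partial/\partial t_i$. The formal series
\[
E=\exp\left(\sum_i\frac{2\nu_i}{J_n}\frac{t_i}{1+t_i}\right)
\]
satisfies $t_i\,\partial E/\partial t_i=\sigma(w_i)E/\nu_i$, and therefore
$\Theta E=\sigma(S)E$. Apply $\sigma$ to (\ref{two equations}) and
(\ref{derivative}), and multiply by $E/2$. Modulo the $t_i^{m_i+1}$ this gives
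\[
(\Theta+\nu_n)\big(E\,\sigma(G)\big)\equiv
J_n\left(\Phi_n(J)E+\sum_i\Phi_i(J)\,t_i\frac{\partial E}{\partial t_i}\right).
\]
The coefficient of $t^m$ on the left is a multiple of $k\cdot\nu=0$. Hence
\begin{equation}\label{obstruction}
\big(k\cdot\nabla\Phi(J)\big)\prod_iP_{m_i}(2\nu_i/J_n)=0,
\end{equation}
where
\[
P_q(z)=\sum_{j=1}^q(-1)^{q-j}\binom{q-1}{j-1}\frac{z^j}{j!}
\]
is the coefficient of $t^q$ in $\exp(zt/(1+t))$.

It remains to show that the product in (\ref{obstruction}) is a non-zero
rational function on $\Pi_k$. On the line $\nu_1=\dots=\nu_{n-1}=\tau$ in
$\Pi_k$ we have $J_n=-\omega_n-\ell(m)\tau$. At $\tau=\infty$ each quotient
$2\nu_i/J_n$ takes the value $-2/\ell(m)$. At a negative rational number, all
terms of $P_q$ are rational numbers of sign $(-1)^q$, so their sum is not zero.
We let $\Pi_k^{\circ}$ be the set where $J_n$, the $\nu_i$, and the product are
all non-zero.
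\end{proof}

\subsection{Absence of a second integral}

Let $\Sigma$ be the set of vectors of non-negative even integers.

\begin{lemma}\label{lemma cone}
Let $F$ be a formal integral of $H_{\omega}$. Then $F_k=0$ for all
$k\notin\Sigma$. If in addition $[F]=0$, then $F=0$.
\end{lemma}

\begin{proof}
By the $x$-order of a series we mean the least total degree in $x$ of its
monomials. The part of weight $k$ of the equation $\{H_{\omega},F\}=0$ is
\begin{equation}\label{recursion}
(k\cdot u)F_k=-\sum_{i=1}^n\{I_nx_i^2,F_{k-2e_i}\},
\end{equation}
where $e_1,\dots,e_n$ is the standard basis. Suppose that $F_k\neq 0$ for some
$k\notin\Sigma$, and choose such a $k$ for which the $x$-order $d$ of $F_k$ is
least. Since $k\neq 0$, the left side of (\ref{recursion}) has $x$-order at most
$d+1$. None of the vectors $k-2e_i$ lies in $\Sigma$, and $I_nx_i^2$ has
$x$-order three. Hence the right side has $x$-order at least $d+2$, which is a
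contradiction. If $[F]=0$, the same argument applies with $k$ ranging over all
non-zero weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm quartic}]
Decreasing $r$ if necessary, we may assume that $\rho=r^2$ is a rational power
of $p$. Let $F\in\A(r)$ be an integral. By Lemma \ref{lemma cone},
$F=\sum f_l(I)w^l$, and each $f_l$ converges for $|I|\leq\rho$. Hence $F$ can
be expanded about any $J$ with $|J|\leq\rho$, and Lemma \ref{lemma obstruction}
applies with $\Phi=[F]$.

Let $\kappa=(\kappa',1)$ attain the minimum in (\ref{definition gamma}), so that
$|\kappa\cdot\omega|\leq\rho$. Choose a power $\epsilon\leq 1$ of $p$ with
$\epsilon|\omega|\leq\rho$. For $v,J'\in\Cp^{n-1}$ with
$|v-\kappa'|\leq\epsilon$ and $|J'|\leq\rho$, the point
\[
J(v,J')=\big(J',\,-(v,1)\cdot\omega-v\cdot J'\big)
\]
satisfies $|J(v,J')|\leq\rho$. Therefore
\[
\Xi(v,J')=(v,1)\cdot\nabla\Phi\big(J(v,J')\big)
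\]
is given by a power series converging on this closed polydisc in $(v,J')$.

If $v=m$ is a vector of positive integers, then $J'\mapsto J(m,J')$
parametrizes an open subset of $\Pi_{(m,1)}$. By Lemma \ref{lemma obstruction}
and continuity, $\Xi(m,J')=0$ for all $J'$. The vectors $m$ with
$|m-\kappa'|\leq\epsilon$ form a product of $n-1$ infinite sets. A non-zero
power series converging on a closed disc has only finitely many zeros there.
Applying this to one variable at a time, we conclude that $\Xi=0$.

Choose $J^*=J(\kappa',J')$ with $\omega_1+J^*_1\neq 0$. For $J$ close to $J^*$,
the equation $(v,1)\cdot(\omega+J)=0$ has a solution with
$|v-\kappa'|\leq\epsilon$. These solutions form an open subset of an affine
hyperplane, so the corresponding vectors $(v,1)$ span the hyperplane orthogonal
to $\omega+J$. Since $\Xi=0$, they are all orthogonal to $\nabla\Phi(J)$. Thus
$\nabla\Phi$ is parallel to $\nabla h$ near $J^*$, and so $d\Phi\wedge dh=0$
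identically.

It follows that $\Phi=\varphi(h)$ for a formal series $\varphi$. If
$\omega\neq 0$, this is clear, because $h$ is part of a formal coordinate
system. If $\omega=0$, then $h$ is a squarefree quadratic form, and each
homogeneous part $\Phi^{(j)}$ of $\Phi$ satisfies $d\Phi^{(j)}\wedge dh=0$.
Euler's identity shows that $(\Phi^{(j)})^2/h^j$ is constant, so $\Phi^{(j)}$ is
a constant multiple of a power of $h$.

Finally, $F-\varphi(H_{\omega})$ is a formal integral whose part of weight zero
is $\Phi-\varphi(h)=0$. By Lemma \ref{lemma cone}, $F=\varphi(H_{\omega})$.
\end{proof}

\subsection{Poles of the normal form}

The normal form of $H_{\omega}$ itself is the polynomial $h$. To make the
resonances visible in the normal form, we add terms of the opposite weights.
Let $\omega$ be non-resonant, and put
\begin{equation}\label{family}
H_{\xi,\eta}=h+I_n\sum_{i=1}^n(\xi_ix_i^2+\eta_iy_i^2),
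\end{equation}
where the $\xi_i$ and $\eta_i$ are indeterminates. For $k=(m,1)$ as above, let
$b_k\in\Cp[[I]]$ be the coefficient of $\xi^k\eta^k$ in the Birkhoff normal
form of $H_{\xi,\eta}$.

\begin{lemma}\label{lemma pole}
The series $b_k$ is a rational function with a double pole along $\Pi_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma formal}, we may compute $b_k$ from any normalization over
the ring
\[
\Lambda=\Cp[\xi,\eta]/(\xi_i^{k_i+1},\eta_i^{k_i+1}:1\leq i\leq n).
\]
Let $\mathcal{R}$ be the ring obtained from $\Cp[I]$ by inverting $l\cdot u$
for all $l\in\Z^n\setminus\Z k$. Since $\omega$ is non-resonant,
$\mathcal{R}\subset\Cp[[I]]$. Since $k_n=1$, none of these vectors $l$ is
proportional to $k$. Hence the elements of $\mathcal{R}$ have no pole along
$\Pi_k$.

Call an element of $\mathcal{R}[x,y]\otimes\Lambda$ \emph{balanced} if the
coefficient of each monomial $\xi^{\alpha}\eta^{\beta}$ has weight
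$2(\alpha-\beta)$. The Hamiltonian (\ref{family}) is balanced, and so is the
bracket of two balanced elements. A term $\xi^{\alpha}\eta^{\beta}f$ with
$\alpha-\beta\notin\Z k$ is removed by $\exp L_W$, where
\[
W=\frac{\xi^{\alpha}\eta^{\beta}f}{2(\alpha-\beta)\cdot u},
\]
at the cost of terms of higher degree in $(\xi,\eta)$. All these $W$ are
balanced and $O(4)$, and the exponentials are finite sums. For
$0\leq\alpha,\beta\leq k$, the difference $\alpha-\beta$ is a non-zero multiple
of $k$ only if $(\alpha,\beta)$ is $(k,0)$ or $(0,k)$. After finitely many
steps we therefore arrive at
\[
\tilde h+\xi^kf_++\eta^kf_-,\qquad f_+=A_+x^{2k},\quad f_-=A_-y^{2k},
\]
where $A_{\pm}\in\mathcal{R}$, and $\tilde h-h$ is an $\mathcal{R}$-linear
combination of monomials $\xi^{\alpha}\eta^{\alpha}$ with $\alpha\neq 0$.

One more step completes the normalization. Let
\begin{equation}\label{last step}
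W=\frac{\xi^kf_+-\eta^kf_-}{2k\cdot u}.
\end{equation}
The relations in $\Lambda$ give $\{W,\tilde h-h\}=0$, and they show that $L_W$
annihilates all multiples of $\xi^k\eta^k$. Hence the normal form is
$\tilde h+\frac12\{W,\xi^kf_++\eta^kf_-\}$. Using (\ref{bracket weight}), we
find that
\begin{equation}\label{double pole}
b_k-\frac{\{f_+,f_-\}}{2k\cdot u}-\frac{(k\cdot k)A_+A_-I^{2k}}{(k\cdot u)^2}\in\mathcal{R}.
\end{equation}
Here $\{f_+,f_-\}\in\mathcal{R}$, and $(k\cdot k)I^{2k}$ does not vanish
identically on $\Pi_k$. It remains to show that neither $A_+$ nor $A_-$ does.

Suppose that $A_+$ vanishes on $\Pi_k$, so that
$A_+/(k\cdot u)\in\mathcal{R}$. Put $\eta=0$ and identify $\xi_ix_i^2$ with
$w_i$. The balanced elements then form the algebra
$\mathcal{R}[w]/\mathfrak{a}_k$, and (\ref{family}) becomes $H_{\omega}$. All
our generators $W$, including (\ref{last step}), lie in this algebra. We obtain
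an automorphism $\Psi$ of it which preserves the bracket, is the identity
modulo $w$, and takes $H_{\omega}$ to $h$. Then $F=\Psi^{-1}I_n$ commutes with
$H_{\omega}$ modulo $\mathfrak{a}_k$, and $\Phi=F|_{w=0}=I_n$ satisfies
$k\cdot\nabla\Phi=1$. This contradicts Lemma \ref{lemma obstruction}, applied at
a point of $\Pi_k^{\circ}$ where the finitely many denominators of $F$ are
non-zero.

For $A_-$ we put $\xi=0$ and identify $\eta_iy_i^2$ with $w_i$. This only
changes the sign of the bracket, so the same argument applies.
\end{proof}

\section{Divergence and non-integrability}

\subsection{Polynomials on sets of positive measure}

We pass from the family (\ref{family}) to almost all Hamiltonians by the method
of P\'erez-Marco \cite{PerezMarco}, which Vieugu\'e \cite{Vieugue} adapted to
$p$-adic linearization. The following elementary inequality is all we need.

\begin{lemma}\label{lemma remez}
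Let $Z\subset\Zp^M$ be a closed set of normalized Haar measure $\zeta>0$. If
$q\in\Cp[t_1,\dots,t_M]$ has degree at most $d$, then the largest absolute value
$\|q\|$ of its coefficients satisfies
\[
\|q\|\leq 2^{Md/\zeta}\max_Z|q|.
\]
\end{lemma}

\begin{proof}
Let $q\neq 0$. Since $|q|\leq\|q\|$ on $\Zp^M$, it suffices to show that
\begin{equation}\label{mean}
\int_{\Zp^M}\log\frac{\|q\|}{|q(t)|}\,dt\leq Md\log 2 .
\end{equation}
For $M=1$ the norm is multiplicative, so we may take $q=t-z$. If $|z|>1$, the
integrand is zero. Otherwise, let $t_0$ be a point of $\Zp$ nearest to $z$.
Then $|t-z|\geq|t-t_0|$ on $\Zp$, and the integral is at most
$(\log p)/(p-1)\leq\log 2$.

For $M>1$, write $q=\sum_jq_j(t_2,\dots,t_M)t_1^j$ and choose $j$ with
$\|q_j\|=\|q\|$. By the case $M=1$, the integral of $\log|q|$ with respect to
$t_1$ is at least $\log|q_j|-d\log 2$. Now (\ref{mean}) follows by induction.
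\end{proof}

\subsection{Integrability and convergence}

To deduce non-integrability from divergence, we need Ito's theorem \cite{Ito}
over $\Cp$. The case of non-degenerate integrals is in \cite{Terskii}. We follow
Ito's idea of solving the homological equation by means of the integrals.

\begin{proposition}\label{proposition ito}
Let $\omega$ be non-resonant, and let $H\in\Hw$ be integrable. Then $H$ has a
convergent normalization. In particular, $B_H$ converges.
\end{proposition}

\begin{proof}
Let $F^1,\dots,F^n$ be independent convergent integrals vanishing at the
origin. We first note that, for $N\geq 3$,
\begin{equation}\label{order}
H-[H]=O(N)\quad\text{implies}\quad F^i-[F^i]=O(N).
\end{equation}
Indeed, $(k\cdot\nabla[H])F^i_k=-\{H-[H],F^i\}_k$, and $k\cdot\nabla[H]$ is a
unit for $k\neq 0$. If $F^i-[F^i]$ had order $d<N$, the right side would have
order greater than $d$, which is impossible.

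By Lemma \ref{lemma formal}, a formal normalization turns the $F^i$ into series
in the actions. By independence, their Jacobian determinant with respect to $I$
is not zero. Let $\Delta_*$ be its lowest homogeneous part, of degree $q$ in
$(x,y)$, and write $\|\Delta_*\|_r=cr^q$. Put
\[
M=2q+4n,\qquad C=8/\min(1,c)^2,\qquad\Delta=\det\big(\partial[F^i]/\partial I_j\big).
\]
For $N\geq 2M$ and $0<r\leq 1$, consider the following conditions.
\begin{enumerate}[(i)]
\item $H\in\A(r)$ and $H-[H]=O(N)$.
\item $F^i\in\A(r)$ and $\|F^i\|_r\leq 1$ for all $i$.
\item The lowest homogeneous part of $\Delta$ is $\Delta_*$, and
$\|\Delta\|_r=cr^q$.
\end{enumerate}
Each factor of the formal normalization converges on a small polydisc, by Lemma
\ref{lemma lie}. After applying finitely many of them, we may assume that
(i)--(iii) hold for $N_0=2M$ and some $r_0$.

Suppose that (i)--(iii) hold for $(N,r)$. For $k\neq 0$ let $V_k$ be the formal
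series $H_k/(k\cdot\nabla[H])$. By (\ref{order}), the part of weight $k$ of
$\{H,F^i\}=0$ gives
\[
(k\cdot\nabla[F^i])V_k=F^i_k+O(2N-2),\qquad 1\leq i\leq n.
\]
Choose $j$ with $|k_j|=|k|$. By Cramer's rule,
\[
k_j\Delta V_k=G+O(2N-2),\qquad\text{where }\|G\|_r\leq r^{2-2n}.
\]
Put $N'=2N-2-q$. For $d<N'$, compare the terms of degree $d+q$. By (iii), the
multiplicativity of the norm, and induction on $d$, the part of $V_k$ of degree
$d$ has norm at most $r^{2-2n}/(|k|cr^q)$. This part is zero unless
$\ell(k)\leq d<2N$. Let $W$ be the sum of all terms of $\sum_kV_k$ of degree
less than $N'$. By Lemma \ref{lemma frequencies},
\[
\|W\|_r\leq 2Nc^{-1}r^{2-2n-q}.
\]

Define $r'<r$ by $(r')^{N-M}=r^N/(CN)$. Since $W=O(N)$, we have
$\|W\|_{r'}\leq(r'/r)^N\|W\|_r$, and hence
\[
\theta:=\|W\|_{r'}/(r')^2\leq\tfrac14\min(1,c)\,(r')^{q+2n}.
\]
Apply $\exp L_W$ to $H$ and to the $F^i$. Since
$\{W,[H]\}=[H]-H+O(N')$, condition (i) holds for $(N',r')$. Condition (ii) holds
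by Lemma \ref{lemma lie}. Each $F^i$ changes by a series which is $O(N)$ and has
norm at most $\theta$. Therefore $\Delta$ changes by a series which is $O(N-2)$
and has norm at most $\theta(r')^{-2n}\leq c(r')^q$. This gives (iii).

Repeating the construction, we get pairs $(N_j,r_j)$ with
$N_{j+1}\geq 3N_j/2$ and
\[
\log\frac{1}{r_{j+1}}=\left(1-\frac{M}{N_j}\right)^{-1}
\left(\log\frac{1}{r_j}+\frac{\log(CN_j)}{N_j}\right).
\]
The sums $\sum 1/N_j$ and $\sum\log(CN_j)/N_j$ converge, so $\inf r_j>0$. If
$0<r<\inf r_j$, the generators $W$ tend to zero in $\A(r)$, and the product of
the automorphisms $\exp L_W$ converges to a normalization.
\end{proof}

\subsection{Generic Hamiltonians}

\begin{proof}[Proof of Theorem \ref{thm generic}]
The hypotheses imply that $n\geq 2$. By Proposition \ref{proposition ito}, it
is enough to prove that $B_{H+Q}$ diverges for almost every $Q$. Identify a
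quartic form with its vector of coefficients in $\Qp^M$, and write
\[
B_{H+Q}=\sum_l\beta_l(Q)I^l,\qquad B_{\omega\cdot I+Q}=\sum_l\beta^*_l(Q)I^l .
\]
By Lemma \ref{lemma formal}, $\beta_l$ is a polynomial of degree at most
$\ell(l)-1$, and its homogeneous part of degree $\ell(l)-1$ is $\beta_l^*$.

Suppose that $B_{H+Q}$ converges on a set of positive measure. Then there are
$N\geq 0$, $C\geq 1$, and a closed set $Z\subset p^{-N}\Zp^M$ of positive
measure, such that $|\beta_l|\leq C^{\ell(l)}$ on $Z$ for all $l$. Apply Lemma
\ref{lemma remez} to the polynomials $\beta_l(p^{-N}t)$. We obtain a constant
$C_1$ such that all coefficients of $\beta_l$, and hence those of $\beta_l^*$,
have absolute value at most $C_1^{\ell(l)}$.

Substitute for $Q$ the quartic part of (\ref{family}). Since $|1/2|\leq 2$, the
coefficient of $I^l$ in $b_k$ has absolute value at most $(2C_1)^{\ell(l)}$, for
every $k$. Thus all the series $b_k$ converge on one polydisc $|I|\leq\rho$.

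Since $\gamma(\omega)=0$, there is a relation $(\kappa',1)\cdot\omega=0$ with
$\kappa'\in\Zp^{n-1}$. Choose a vector $m$ of positive integers so close to
$\kappa'$ that $k=(m,1)$ satisfies $|k\cdot\omega|\leq\rho$. Then the polydisc
meets $\Pi_k$ in a non-empty open subset of $\Pi_k$. By Lemma \ref{lemma pole},
there are polynomials $T_1$ and $T_2$ with
\[
(k\cdot u)^2\,T_2\,b_k=T_1,
\]
where $T_1$ does not vanish identically on $\Pi_k$. But the left side vanishes
on that open subset, which is Zariski dense in $\Pi_k$. This contradiction
proves the theorem.
\end{proof}

\section{Algebraic frequencies}

\subsection{Dependence on the prime}

\begin{proposition}\label{proposition frobenius}
Let $n\geq 2$, and let $\omega_1,\dots,\omega_n$ lie in a finite Galois
extension $K$ of $\mathbb{Q}$. Let $p$ be unramified in $K$, fix an embedding of
$K$ in $\Cp$, and let $\sigma\in\mathrm{Gal}(K/\mathbb{Q})$ be the corresponding
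Frobenius element. Then every $H\in\Hw$ is integrable over $\Cp$ if and only if
\[
\det\big(\sigma^{j-1}\omega_i\big)_{1\leq i,j\leq n}\neq 0 .
\]
\end{proposition}

\begin{proof}
The closure $K_p$ of $K$ in $\Cp$ is a cyclic extension of $\Qp$, whose Galois
group is generated by $\sigma$. A linear relation over $\Qp$ between the
$\omega_i$ is also satisfied by each vector $\sigma^j\omega$, so it forces the
determinant to vanish. Conversely, if the determinant vanishes, then for some
$j<n$ the vector $\sigma^j\omega$ lies in the $K_p$-span of the preceding ones.
This span is a proper $\sigma$-stable subspace of $K_p^n$ containing $\omega$.
By Galois descent it is defined over $\Qp$, so it is orthogonal to a non-zero
vector in $\Qp^n$. The proposition now follows from Theorem
\ref{thm criterion}.
\end{proof}

For $n=2$ and non-zero frequencies, the condition says that
$\omega_1/\omega_2\notin\Qp$. Suppose that this ratio is irrational, and that
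the normal closure of the field it generates has degree $g$. Then the condition
holds for some embedding unless $p$ splits completely in the normal closure. By
Chebotarev's theorem, this gives a set of primes of density $1-1/g\geq 1/2$.

\subsection{The restricted three-body problem}

\begin{proof}[Proof of Theorem \ref{thm three body}]
In rotating coordinates $(X_1,X_2)$, with momenta $(Y_1,Y_2)$, the Hamiltonian
is
\[
\tfrac12(Y_1^2+Y_2^2)+X_2Y_1-X_1Y_2-\frac{1-\mu}{d_1}-\frac{\mu}{d_2},
\]
where $d_1^2=(X_1+\mu)^2+X_2^2$ and $d_2^2=(X_1-1+\mu)^2+X_2^2$. At an
equilateral equilibrium $d_1=d_2=1$. We define $1/d_i$ by the binomial series,
which has a positive radius of convergence for every $p$. The characteristic
polynomial at the equilibrium is
\[
\lambda^4+\lambda^2+c,\qquad c=\tfrac{27}{4}\mu(1-\mu),
\]
see \cite{Szebehely}. By hypothesis, $c\neq 0$, and $c$ and $1-4c$ are not both
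squares in $\Qp$. In particular $c\neq 1/4$, so the roots
$\pm\omega_1,\pm\omega_2$ are distinct. Up to an additive constant and a linear
symplectic change of the local coordinates, the Hamiltonian is then of the form
(\ref{hamiltonian}).

The ratio $\alpha=\omega_1/\omega_2$ satisfies
\[
(\alpha+\alpha^{-1})^2=1/c,\qquad(\alpha-\alpha^{-1})^2=(1-4c)/c .
\]
If $\alpha$ were in $\Qp$, then $c$ and $1-4c$ would both be squares. Hence
$\gamma(\omega)>0$, and Theorem \ref{thm polydisc} applies. For $\mu=1/2$ the
hypothesis is that $3$ and $-23$ are not both squares in $\Qp$, which holds for
a set of primes of density $3/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold, Proof of a theorem of A.~N. Kolmogorov on the
invariance of quasi-periodic motions under small perturbations of the
Hamiltonian, \emph{Russian Math. Surveys} 18:5 (1963), 9--36.

\bibitem{Birkhoff} G.~D. Birkhoff, \emph{Dynamical Systems}, Amer. Math. Soc.,
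1927.

\bibitem{BGR} S. Bosch, U. G\"untzer, and R. Remmert, \emph{Non-Archimedean
Analysis}, Springer, 1984.

\bibitem{CP1} L. Crespo and \'A. Pelayo, $p$-adic symplectic geometry of
integrable systems and Weierstrass--Williamson theory I, arXiv:2501.14444.

\bibitem{CP2} L. Crespo and \'A. Pelayo, The contrast between real and $p$-adic
integrability, arXiv:2606.24363.

\bibitem{Drinfeld} V.~G. Drinfeld, Elliptic modules, \emph{Math. USSR-Sb.} 23
(1974), 561--592.

\bibitem{Fayad} B. Fayad, Lyapunov unstable elliptic equilibria, \emph{J. Amer.
Math. Soc.} 36 (2023), 81--106.

\bibitem{Giorgilli} A. Giorgilli, Unstable equilibria of Hamiltonian systems,
\emph{Discrete Contin. Dynam. Systems} 7 (2001), 855--871.

\bibitem{Gong} X. Gong, Existence of divergent Birkhoff normal forms of
Hamiltonian functions, \emph{Illinois J. Math.} 56 (2012), 85--94.

\bibitem{GreenePercival} J.~M. Greene and I.~C. Percival, Hamiltonian maps in
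the complex plane, \emph{Physica D} 3 (1981), 530--548.

\bibitem{HermanYoccoz} M. Herman and J.-C. Yoccoz, Generalizations of some
theorems of small divisors to non-Archimedean fields, in \emph{Geometric
Dynamics}, Lecture Notes in Math. 1007, Springer, 1983, 408--447.

\bibitem{Ito} H. Ito, Convergence of Birkhoff normal forms for integrable
systems, \emph{Comment. Math. Helv.} 64 (1989), 412--461.

\bibitem{JenkinsSpallone} A. Jenkins and S. Spallone, Local analytic conjugacy
of resonant analytic mappings in two variables, in the non-archimedean setting,
arXiv:1106.3799.

\bibitem{KozlovTreshchev} V.~V. Kozlov and D.~V. Treshchev, On the
integrability of Hamiltonian systems with toral position space, \emph{Math.
USSR-Sb.} 63 (1989), 121--139.

\bibitem{Krikorian} R. Krikorian, On the divergence of Birkhoff normal forms,
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 135 (2022), 1--181.

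\bibitem{Moser} J. Moser, On the generalization of a theorem of A. Liapounoff,
\emph{Comm. Pure Appl. Math.} 11 (1958), 257--271.

\bibitem{PVW} \'A. Pelayo, V. Voevodsky, and M.~A. Warren, A preliminary
univalent formalization of the $p$-adic numbers, arXiv:1302.1207.

\bibitem{PerezMarco} R. P\'erez-Marco, Convergence or generic divergence of the
Birkhoff normal form, \emph{Ann. of Math.} 157 (2003), 557--574.

\bibitem{Poincare} H. Poincar\'e, \emph{Les m\'ethodes nouvelles de la
m\'ecanique c\'eleste}, Vol.~I, Gauthier-Villars, 1892.

\bibitem{Poschel} J. P\"oschel, Integrability of Hamiltonian systems on Cantor
sets, \emph{Comm. Pure Appl. Math.} 35 (1982), 653--696.

\bibitem{Siegel} C.~L. Siegel, \"Uber die Existenz einer Normalform
analytischer Hamiltonscher Differentialgleichungen in der N\"ahe einer
Gleichgewichtsl\"osung, \emph{Math. Ann.} 128 (1954), 144--170.

\bibitem{Szebehely} V. Szebehely, \emph{Theory of Orbits: The Restricted
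Problem of Three Bodies}, Academic Press, 1967.

\bibitem{Terskii} K. Terskii, Certified $p$-adic normal forms: an Eliasson--Vey
theorem and zero sets of orbits, arXiv:2611.29586.

\bibitem{Vieugue} D. Vieugu\'e, G\'en\'eralisation d'un th\'eor\`eme de
R. Perez-Marco au cas $p$-adique, \emph{C. R. Math. Acad. Sci. Paris} 339
(2004), 631--636.

\bibitem{Zung} N.~T. Zung, Convergence versus integrability in Birkhoff normal
form, \emph{Ann. of Math.} 161 (2005), 141--156.

\end{thebibliography}

\end{document}
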